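\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large \bf Generic uniqueness and individual stability\\[3pt]
for steady vortex pairs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}{\bf Abstract}\end{center}

Burton, Nussenzveig Lopes and Lopes Filho proved that the vortex pairs
maximizing energy minus a multiple of impulse in a rearrangement class form a
stable set for the planar Euler equations. They left open the stability of an
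individual pair. We show that, for a generic distribution of vorticity, each
maximizer is stable up to translation at every speed covered by their theorem.
At all but countably many of these speeds the maximizer is also unique up to
translation. The vortices need not be slow, concentrated or close to an
explicit solution. The main step is a rigidity theorem, which recovers a steady
pair from its vorticity distribution and the areas enclosed by its streamlines.

\section{Introduction.}

A steady vortex pair consists of two mirror-image vortices of opposite sign
which travel through a planar ideal fluid without changing shape. Following
ideas of Kelvin and Benjamin \cite{TBB}, one can construct such flows by
maximizing $E-\lambda I$ over the rearrangements of a given vorticity in a
half-plane, where $E$ is the kinetic energy, $I$ the impulse and $\lambda$ the
speed; see \cite{B88}. Burton, Nussenzveig Lopes \& Lopes Filho \cite{BLL}
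proved that the set of all maximizers is nonlinearly stable, provided that no
vorticity is lost when the problem is relaxed. As they observed, this leaves a
perturbed flow free to wander from one maximizer to another of different shape.
They singled out the structure of the set of maximizers as the principal
question arising from their work.

Stability of the maximizing set has since been proved for prescribed impulse by
Burton \cite{B21}, see also Wang \cite{Wang}, and for a problem penalised by
enstrophy by Abe \& Choi \cite{AC}. The literature on individual pairs concerns
special vorticities. Lamb's dipole is stable \cite{AC}, and this result has been
refined in \cite{ACJ,ACJQ,LSZ}. Cao, Qin, Zhan \& Zou \cite{CQZZ} proved
uniqueness and stability for concentrated patches. Abe, Jeong, Qin \& Zhan
\cite{AJQZ} did so for the problem of \cite{AC}, near Lamb's dipole and at large
impulse. All of these results use an explicit solution or an explicit limit.
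In smooth bounded convex domains, Cao, Wang \& Wang \cite{CWW} have shown
without such a limit that energy-maximizing patches are finite in number, and so
individually stable.

Here we return to the problem of \cite{BLL}, over its whole range of speeds. We
prove that there is a dense $G_\delta$ set of vorticity distributions for which
every maximizer, at every such speed, is stable up to translation. For these
distributions the maximizer is unique up to translation, except possibly at
countably many speeds. Starting from any distribution whatever, a suitable small
smooth random perturbation has the same properties almost surely. We do not
prove that the exceptional set of distributions is empty.

The argument has two parts. The derivative of the maximum value with respect to
the vorticity distribution is the distribution of the stream function. One
therefore expects all maximizers, generically, to have equimeasurable stream
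functions. This is a familiar principle, going back to Mazur's differentiability
theorem \cite{Phelps}, and we prove a version that holds for all speeds at once.
The second part is an inverse problem: to show that two such flows coincide.
Around the vortex there is a ring of irrotational closed streamlines. By the
classical area formula, the areas they enclose give the moduli of the Laurent
coefficients of a conformal map of the ring. The missing signs are recovered
from the singularities of this map at the two stagnation points on the boundary.

\section{Notation and Definitions.}\label{Defs}

We mostly use the notation of \cite{BLL}. Let
$\Pi=\{x\in\bbR^2\mid x_2>0\}$ and
\[
\GG\zeta(x)=\int_\Pi G(x,y)\zeta(y)\rd y,\qquad
G(x,y)=\frac1{4\pi}\log\left(1+\frac{4x_2y_2}{|x-y|^2}\right).
\]
The energy and the impulse are
\[
E(\zeta)=\frac12\int_\Pi\zeta\,\GG\zeta=\frac12\int_\Pi|\nabla\GG\zeta|^2,
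\qquad I(\zeta)=\int_\Pi x_2\zeta ,
\]
and $(E-\lambda I)(\zeta)=-\infty$ if $I(\zeta)=\infty$. We set
\[
\|\zeta\|_X=\|\zeta\|_2+I(|\zeta|),\qquad
\|\zeta\|_Y=\|\zeta\|_2+|I(\zeta)|.
\]
Translations are always in the $x_1$-direction. A function is
\emph{Steiner-symmetric} if it is non-negative, even in $x_1$ and
non-increasing in $|x_1|$. To a vorticity $\zeta$ and a speed $\lambda>0$ we
attach
\[
\psi=\GG\zeta-\lambda x_2,\qquad \Omega=\{\psi>0\},\qquad
A(t)=|\{\psi>t\}|\quad(t\geq0),
\]
and we write $\psi^\Delta$ for the decreasing rearrangement of $\max\{\psi,0\}$
on $[0,\infty)$. Subscripts on $\zeta$ are inherited by these objects.

Fix $2<p<\infty$ and $m>0$. A \emph{profile} is an element of the complete
metric space
\[
\PP=\{\xi\in L^p(0,m)\mid \xi \mbox{ is non-negative and non-increasing}\},
\]
extended by zero to $(0,\infty)$. The profiles vanishing near $m$ form a dense
subset $\PP_c$. Let $\RR(\xi)$ be the set of non-negative functions on $\Pi$
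whose decreasing rearrangement is $\xi$, and let $\WW(\xi)$ be its weak closure
in $L^2(\Pi)$. The set $\WW(\xi)$ is invariant under rearrangement, and contains
$\zeta1_V$ whenever $\zeta\in\RR(\xi)$ and $V$ is measurable; see \cite{RJD}.
We denote by $S(\xi,\lambda)$ the supremum of $E-\lambda I$ on $\WW(\xi)$, and
by $\Sigma(\xi,\lambda)$ the set of maximizers.

\begin{definition}
A speed $\lambda>0$ is \emph{admissible} for a profile $\xi\neq0$ if
$\emptyset\neq\Sigma(\xi,\lambda)\subset\RR(\xi)$.
\end{definition}

This is exactly the hypothesis of \cite[Theorem 1]{BLL}. It holds, in
particular, for all small $\lambda$, by \cite[Lemma 10]{BLL}. An
\emph{$L^p$-regular solution} is a distributional solution
$\omega\in L^\infty_{\rm loc}([0,\infty),L^1\cap L^p(\Pi))$ of
\[
\partial_t\omega+\mathrm{div}(\omega u)=0,\qquad
u=\lambda e_1+\nabla^\perp\GG\omega,\qquad
\nabla^\perp=(-\partial_2,\partial_1),
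\]
along which $E$ and $I$ are constant. We shall use the following results of
\cite{BLL}, numbered as in the arXiv version, in which $\xi\neq0$.

\begin{itemize}
\item[(A)] (Theorem 1.) Let $\lambda$ be admissible, $B>m$ and $\epsilon>0$.
There is $\delta>0$ such that every $L^p$-regular solution with
$\omega(0)\geq0$, $|\{\omega(0)>0\}|<B$ and
$\mathrm{dist}_Y(\omega(0),\Sigma(\xi,\lambda))<\delta$ satisfies
$\mathrm{dist}_2(\omega(t),\Sigma(\xi,\lambda))<\epsilon$ for all $t$.
\item[(B)] (Theorem 2.) If $\Sigma(\xi,\lambda)\subset\RR(\xi)$, then
$\Sigma(\xi,\lambda)$ is non-empty and consists of translates of
Steiner-symmetric functions.
\item[(C)] (Lemma 7.) The supremum of $E-\lambda I$ on $\RR(\xi)$ equals
$S(\xi,\lambda)$.
\item[(D)] (Lemma 5.) $E$ is Lipschitz in $\|\cdot\|_2$ on any set where
$\|\zeta\|_X$ and $|\{\zeta\neq0\}|$ are bounded.
\item[(E)] (Lemma 11.) An $L^p$-regular solution is continuous into $L^p$, and
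$\omega(t)$ is a rearrangement of $\omega(0)$.
\end{itemize}

We can now state the main theorem.

\begin{theorem}\label{thm1} {\bf (Individual Stability Theorem.)}
There is a dense $G_\delta$ set $\PP_0\subset\PP\setminus\PP_c$ such that every
$\xi\in\PP_0$ has the following properties.

\noindent{\rm(i)} At every admissible speed $\lambda$, two elements of
$\Sigma(\xi,\lambda)$ with the same impulse are translates of each other.

\noindent{\rm(ii)} At all but countably many admissible speeds,
$\Sigma(\xi,\lambda)$ consists of the translates of one function.

\noindent{\rm(iii)} At every admissible speed, every
$\zeta\in\Sigma(\xi,\lambda)$ is orbitally stable. That is, given $\epsilon>0$
and $B>m$, there is $\delta>0$ such that every $L^p$-regular solution with
$\omega(0)\geq0$, $|\{\omega(0)>0\}|<B$ and $\|\omega(0)-\zeta\|_Y<\delta$
satisfies
\[
\inf_{c\in\bbR}\|\omega(t)-\zeta(\cdot-ce_1)\|_X<\epsilon
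\qquad\mbox{for all }t\geq0.
\]
Moreover, given any countable set $\Lambda\subset(0,\infty)$, we may choose
$\PP_0$ so that no speed in $\Lambda$ is an exception to {\rm(ii)}.
\end{theorem}

The proof rests on a result about steady flows which involves neither
maximization nor genericity.

\begin{definition}
Let $\lambda,\gamma>0$ and let $\varphi:\bbR\to[0,\infty]$ be non-decreasing
and zero on $(-\infty,\gamma]$. A \emph{detached pair} with data
$(\lambda,\gamma,\varphi)$ is a non-zero Steiner-symmetric $\zeta\in L^p(\Pi)$,
with bounded support, such that $\zeta=\varphi\circ\psi$ almost everywhere.
\end{definition}

\begin{theorem}\label{thm2} {\bf (Rigidity Theorem.)}
Let $\zeta_0,\zeta_1$ be detached pairs with the same data
$(\lambda,\gamma,\varphi)$ and the same circulation
$\kappa=\int_\Pi\zeta_0=\int_\Pi\zeta_1$. If $A_0=A_1$ on some non-empty open
subinterval of $(0,\gamma)$, then $\zeta_0=\zeta_1$.
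\end{theorem}

\noindent{\bf Remarks.} The speeds and the perturbations in Theorem
\ref{thm1}(iii) are those of (A), and no speed has to be discarded there. Since
$\|\cdot\|_Y\leq\|\cdot\|_X$, the same norm may be used for the initial and the
later vorticity. Control of the weighted norm has been obtained in related
problems, see \cite{AC,B21}; the new feature is the replacement of
$\Sigma(\xi,\lambda)$ by a single orbit.

The set $\PP_0$ is not confined to irregular profiles. Theorem \ref{thm3} below
shows that it contains arbitrarily small smooth perturbations of every element
of $\PP_c$.

\section{Areas of streamlines and Theorem \ref{thm2}.}

We prove Theorem \ref{thm2} after five lemmas. Recall that
$\psi\in C^1(\overline\Pi)\cap W^{2,p}_{\rm loc}(\Pi)$ whenever
$\zeta\in L^1\cap L^p(\Pi)$. The first lemma is a variant of estimates in
\cite{B88}.

\begin{lemma}\label{basic}
Let $\zeta$ be Steiner-symmetric, with $\|\zeta\|_1+\|\zeta\|_p\leq K$, and let
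$\lambda\geq1/K$. Then $\Omega$ lies in a bounded rectangle $Q\subset\Pi$
depending only on $K$ and $p$. If $\zeta\neq0$, then $\partial_1\psi<0$ for
$x_1,x_2>0$. In all cases the level sets of $\psi$ have measure zero.
\end{lemma}

\begin{proof}
From $2\pi G(x,y)\leq\log(1+2x_2)+\log_+(1/|x-y|)$ we obtain
$\GG\zeta\leq CK(1+\log(1+x_2))$, so $\psi<0$ for large $x_2$. If $|x_1|>r$,
then at most the fraction $r/|x_1|$ of any interval centred at $0$ lies in
$(x_1-r,x_1+r)$. Hence the integral of $\zeta^p$ over the disc $B_r(x)$ is at
most $K^pr/|x_1|$. Since $|\nabla_xG|\leq1/(\pi|x-y|)$, it follows that
\[
|\nabla\GG\zeta(x)|\leq CKr^{1-2/p}(r/|x_1|)^{1/p}+K/r .
\]
Taking first $r$ and then $|x_1|$ large, we get $\partial_2\psi<0$ on the whole
vertical half-line, and so $\psi<0$ there.

For fixed $x_2\neq y_2$ we have $G(x,y)=g(x_1-y_1)$, where $g$ is even and
strictly decreasing on $(0,\infty)$. The function $\zeta(\cdot,y_2)$ is a
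superposition of functions $1_{(-r,r)}$, and for $x_1,r>0$
\[
\partial_1\int_{-r}^rg(x_1-y_1)\rd y_1=g(x_1+r)-g(x_1-r)<0 .
\]
This gives the remaining assertions, the case $\zeta=0$ being trivial.
\end{proof}

For a detached pair, $\psi$ is harmonic outside the compact subset
$\{\psi\geq\gamma\}$ of $\Pi$, and extends harmonically across $\partial\Pi$ by
odd reflection. We next describe $\Omega$. Its oval shape was established for
simply connected cores by Choi, Jeong \& Sim \cite{CJS2}, and the idea of
comparing the fluid speed at the origin with $2\lambda$ is also theirs
\cite{CJS1}. We need a version that does not assume connectedness.

\begin{lemma}\label{sep} {\bf (The separatrix.)}
Let $\zeta$ be a detached pair and put $U(x_1)=\partial_2\psi(x_1,0)$.

\noindent{\rm(i)} There is $a>0$ such that $U>0$ on $(-a,a)$, $U(a)=0$ and
$U'(a)<0$.

\noindent{\rm(ii)} The set $\Gamma=\{x\in\Pi\mid\psi(x)=0\}$ is an analytic arc
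with end-points $(\pm a,0)$, on which $\nabla\psi\neq0$. The set $\Omega$ is the
Jordan domain bounded by $\Gamma$ and $[-a,a]\times\{0\}$.

\noindent{\rm(iii)} There is $t_0\in(0,\gamma)$ such that, for $0<t\leq t_0$,
the set $\{\psi=t\}$ is a Jordan curve without critical points, with interior
$\{\psi>t\}$.
\end{lemma}

\begin{proof}
With $P_d(r)=d/(\pi(r^2+d^2))$ we have
\begin{equation}\label{poisson}
2\partial_{x_2}G(x,y)=P_{x_2+y_2}(x_1-y_1)-P_{x_2-y_2}(x_1-y_1).
\end{equation}
We use two facts about non-negative symmetric decreasing functions on $\bbR$.
Their convolutions are again symmetric decreasing. Also, for such a function
$g$, the integral $\int P_dg$ is non-increasing in $d>0$, because
$\int_{-r}^rP_d=\frac2\pi\arctan(r/d)$.

Let $H$ be the essential supremum of $x_2$ on $\{\zeta>0\}$. Suppose that
$0\leq h<H$ and $\psi(0,h)\leq0$. Then $\psi\leq0$ on the line $x_2=h$, so
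$\zeta$ vanishes near this line. Let $\zeta^+\neq0$ and $\zeta^-$ be the parts
of $\zeta$ above and below it. For each $N>0$, the function
$\min\{\zeta^+,N\}\partial_2\psi$ is the $x_2$-derivative of the compactly
supported Lipschitz function $1_{\{x_2>h\}}\int_0^\psi\min\{\varphi,N\}$.
Letting $N\to\infty$ gives $\int\zeta^+\partial_2\psi=0$, that is,
\[
\lambda\int_\Pi\zeta^+=\int_\Pi\zeta^+\partial_2\GG\zeta^+
+\int_\Pi\zeta^+\partial_2\GG\zeta^- .
\]
The last integral is non-positive, by \eqref{poisson} and the two facts. In the
preceding integral the second kernel of \eqref{poisson} cancels by antisymmetry,
while
\[
\int_\Pi P_{x_2+y_2}(x_1-y_1)\zeta^+(y)\rd y\leq
\int_\Pi P_{y_2}(y_1)\zeta^+(y)\rd y=\partial_2\GG\zeta^+(0,0).
\]
Therefore
\begin{equation}\label{twice}
\partial_2\GG\zeta^+(0,0)\geq2\lambda .
\end{equation}

The choice $h=0$ gives $U(0)\geq\lambda$. The argument of Lemma \ref{basic},
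applied to the kernel $P_{y_2}$, gives $U'<0$ on $(0,\infty)$. Since
$U\to-\lambda$ at infinity, (i) follows.

Suppose instead that $h>0$. In the strip $0<x_2<h$ the function $\GG\zeta^+$ is
harmonic, and on each horizontal line it is largest at $x_1=0$. Hence
$\GG\zeta^+(0,\cdot)$ is convex on $[0,h]$, and \eqref{twice} yields
$\psi(0,h)\geq\lambda h>0$, a contradiction. Thus $\psi(0,\cdot)>0$ on $(0,H)$.
Moreover $\psi(0,H)\geq\gamma$, and \eqref{poisson} gives
$\partial_2\psi(0,h)\leq-\lambda$ for $h>H$. So $\psi(0,\cdot)$ has exactly two
zeros, $0$ and some $b>H$, both simple, and it is positive between them. It
consequently takes each small positive value exactly twice, with non-zero
derivative.

On each horizontal line $\psi$ decreases strictly to $-\lambda x_2$ as $|x_1|$
increases. Now (ii) and (iii) follow from the implicit function theorem, which
near $(\pm a,0)$ is applied to the analytic function $\psi/x_2$.
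\end{proof}

Since the core has not been shown to be connected, there might be saddle points
at levels between $t_0$ and $\gamma$. The next lemma shows that the area
function can be continued through them.

\begin{lemma}\label{cont} {\bf (Continuation of areas.)}
Under the hypotheses of Theorem \ref{thm2}, $A_0=A_1$ on $(0,\gamma)$.
\end{lemma}

\begin{proof}
Consider one detached pair and $t_*\in(0,\gamma)$. We claim that there are
functions $F_1,F_2$, analytic near $0$, such that
\begin{equation}\label{logform}
-A'(t_*+\tau)=\int_{\{\psi=t_*+\tau\}}\frac{\rd s}{|\nabla\psi|}
=F_1(\tau)+F_2(\tau)\log|\tau|
\end{equation}
for all small $\tau\neq0$ of either sign.

A critical point at level $t_*$ lies on the $x_2$-axis. There
$\partial_1^2\psi<0$, by Hopf's lemma for the harmonic function
$\partial_1\psi$. So these points are non-degenerate, and finite in number. Near
each of them there is a holomorphic coordinate $v_1+iv_2$ in which
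$\psi-t_*=v_1v_2$. Write the area element as
$\sum J_{jk}v_1^jv_2^k\,\rd v_1\rd v_2$, and choose $r>0$ so small that
$\sum|J_{jk}|r^{j+k}<\infty$. The contribution of the square $|v_1|,|v_2|<r$ to
the integral in \eqref{logform} is
\[
\sum_{j,k\geq0}J_{jk}\,\tau^k\int_{|\tau|/r<|v_1|<r}v_1^{j-k}\frac{\rd v_1}{|v_1|}.
\]
The factor multiplying $J_{jk}$ is zero if $j-k$ is odd, and is
$2\tau^k\log(r^2/|\tau|)$ if $j=k$. Otherwise it is the polynomial
\[
\frac{2}{j-k}\left(r^{j-k}\tau^k-r^{k-j}\tau^j\right),
\]
which is bounded by $2r^{j+k}$ for complex $|\tau|<r^2$. This contribution
therefore has the required form. Outside the squares the level set consists of
finitely many regular analytic curves, meeting the sides of the squares
transversally, and their contribution is analytic in $\tau$. This proves
\eqref{logform}.

If a function of the form \eqref{logform} vanishes for all small $\tau$ of one
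sign, then $F_1\equiv F_2\equiv0$, since the logarithm is not meromorphic at
$0$. Applied to $A_0'-A_1'$, this shows that a maximal open interval on which
the continuous functions $A_0,A_1$ agree has no end-point in $(0,\gamma)$.
\end{proof}

For $0<\alpha<\pi$, let $\mathcal F_\alpha$ be the class of real, even,
continuous, $2\pi$-periodic functions $f$ which vanish on $[-\alpha,\alpha]$,
are analytic on $(\alpha,2\pi-\alpha)$, and satisfy
\[
f(\alpha+\tau)=\tau^{1/2}g(\tau)\quad\mbox{for small }\tau>0,
\]
where $g$ is analytic near $0$ and $g(0)>0$. We write
$\widehat f(n)=\int_0^\pi f(\theta)\cos n\theta\,\rd\theta$.

\begin{lemma}\label{signs} {\bf (Recovery of signs.)}
Let $f_j\in\mathcal F_{\alpha_j}$ for $j=0,1$. If
$|\widehat f_0(n)|-|\widehat f_1(n)|=O(n^{-N})$ as $n\to\infty$, for every $N$,
then $\alpha_0=\alpha_1$ and $f_0=f_1$.
\end{lemma}

\begin{proof}
For $\mu>0$ and $\chi\in C_c^\infty(\bbR)$ we have the standard expansion
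\cite[\S2.8]{Erd}
\[
\int_0^\infty\tau^{\mu-1}\chi(\tau)e^{in\tau}\rd\tau
=C_\mu e^{i\pi\mu/2}\chi(0)n^{-\mu}+o(n^{-\mu}),
\]
where $C_\mu>0$ is the value of the Gamma function at $\mu$. Let $f$ be as in
the definition of $\mathcal F_\alpha$, except that
$g(\tau)=\beta\tau^k+O(\tau^{k+1})$ for some integer $k\geq0$ and real $\beta$.
A partition of unity gives
\begin{equation}\label{asym}
n^{k+3/2}\widehat f(n)=C_{k+3/2}\,\beta
\cos\left(n\alpha+\frac{(2k+3)\pi}4\right)+o(1).
\end{equation}
In particular $n^3\widehat f_j(n)^2=b_j(1+\sin2n\alpha_j)+o(1)$, with $b_j>0$.

Choose integers $n_l\to\infty$ such that $e^{in_l\alpha_j}\to1$ for both $j$.
Taking $n=n_l+r$ and letting $l\to\infty$, we find
\[
b_0(1+\sin2r\alpha_0)=b_1(1+\sin2r\alpha_1),\qquad r=0,1,2 .
\]
Thus $b_0=b_1$, $\sin2\alpha_0=\sin2\alpha_1$ and
$\sin4\alpha_0=\sin4\alpha_1$. If $\sin2\alpha_0=0$, both angles equal $\pi/2$.
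Otherwise $\cos2\alpha_0=\cos2\alpha_1$ as well. In either case
$\alpha_0=\alpha_1$.

By \eqref{asym} with $k=0$, both $\widehat f_0(n_l)$ and $\widehat f_1(n_l)$ are
negative for large $l$. Their difference is therefore $O(n_l^{-N})$ for every
$N$. If $g_0-g_1$ vanished at $0$ to a finite order $k\geq0$, this would
contradict \eqref{asym} for $f_0-f_1$, because $\cos((2k+3)\pi/4)\neq0$. Hence
$g_0=g_1$, and $f_0=f_1$ by analyticity.
\end{proof}

The function $\varphi$ may be discontinuous, so unique continuation cannot be
applied directly to $\psi_0-\psi_1$. We use instead the partial hodograph
transformation, familiar from Dubreil-Jacotin's work on water waves, after which
$\varphi$ cancels.

\begin{lemma}\label{inside} {\bf (The exterior determines the interior.)}
Let $\zeta_0,\zeta_1$ be detached pairs with the same data. If
$\min\{\psi_0,0\}=\min\{\psi_1,0\}$, then $\zeta_0=\zeta_1$.
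\end{lemma}

\begin{proof}
Consider first one pair. By Lemma \ref{basic}, the map
$x\mapsto(y,t)=(x_2,\psi(x))$ is a $C^1$ diffeomorphism of the open quadrant
$x_1,x_2>0$ onto
\[
O=\{(y,t)\mid y>0,\ -\lambda y<t<\psi(0,y)\}.
\]
Write its inverse as $x_1=q(y,t)$. Then $q_t<0$, $\partial_1\psi=1/q_t$ and
$\partial_2\psi=-q_y/q_t$. The function $\Phi(t)=\int_0^t\varphi$ is locally
Lipschitz for $t<\max\psi$, because $\zeta$ is finite almost everywhere. In the
quadrant, the equation $-\Delta\psi=\varphi(\psi)$ gives
\[
\partial_2(\partial_1\psi\,\partial_2\psi)=
\partial_1\left(\tfrac12(\partial_2\psi)^2-\tfrac12(\partial_1\psi)^2
-\Phi(\psi)\right).
\]
This says that the continuous form
$\partial_2\psi\,\rd\psi-(\frac12|\nabla\psi|^2+\Phi(\psi))\rd x_2$ is closed,
so it is the differential of a $C^1$ function. Equating the mixed derivatives of
that function in the variables $(y,t)$, we obtain, in distributions on $O$,
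\begin{equation}\label{hodo}
\partial_y\left(-\frac{q_y}{q_t}\right)
+\partial_t\left(\frac{1+q_y^2}{2q_t^2}\right)=-\varphi(t).
\end{equation}
The left side is $\mathrm{div}\,(\nabla L)(\nabla q)$, where
$L(v_1,v_2)=-(1+v_1^2)/(2v_2)$. On the half-plane $v_2<0$ the Hessian of $L$ is
positive definite, having first entry $-1/v_2$ and determinant $v_2^{-4}$.

Subtracting the equations \eqref{hodo} for the two pairs, we find
\[
\mathrm{div}\,(M\nabla(q_1-q_0))=0,\qquad
M=\int_0^1D^2L((1-s)\nabla q_0+s\nabla q_1)\rd s,
\]
on the connected set $O_0\cap O_1$. The matrix $M$ is continuous, symmetric and
positive definite. In two dimensions, a weak solution of such an equation which
vanishes on a non-empty open subset of a connected domain vanishes identically.
This is the Bers--Nirenberg unique continuation theorem, for which measurable,
locally uniformly elliptic coefficients suffice; see \cite{Ales}. By hypothesis
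$q_0=q_1$ where $t<0$, so $q_0=q_1$ throughout $O_0\cap O_1$.

For fixed $y$, let $t$ increase to $\min_j\psi_j(0,y)$. One of the $q_j$ tends
to zero, hence both do, and so $\psi_0(0,y)=\psi_1(0,y)$. Thus $O_0=O_1$ and
$\psi_0=\psi_1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
We begin with one pair, using the notation of Lemma \ref{sep} and writing
$z=x_1+ix_2$. On the closed ring $\overline\Omega\cap\{\psi\leq t_0\}$, let $W$
be the multi-valued complex potential with
\[
\Im W=\psi,\qquad W'=\partial_2\psi+i\partial_1\psi,\qquad W(0)=0.
\]
Along $\partial\Omega$, or any of the curves $\{\psi=t\}$ in the ring, traversed
anticlockwise, we have $\rd\Re W=|\nabla\psi|\rd s$. The total increment is
$\kappa$, by the divergence theorem. Hence $w=\exp(2\pi iW/\kappa)$ maps the
closed ring homeomorphically onto $\{e^{-2\pi t_0/\kappa}\leq|w|\leq1\}$, and is
conformal in the interior. By symmetry its inverse satisfies
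$Z(\overline w)=-\overline{Z(w)}$, so
\[
Z(w)=i\sum_{n\in\mathbb Z}c_nw^n,\qquad c_n\in\bbR .
\]
Green's formula, applied to the image of a circle, gives the area formula
\begin{equation}\label{area}
A(t)=\pi\sum_{n\in\mathbb Z}nc_n^2e^{-4\pi nt/\kappa},\qquad 0<t<t_0 .
\end{equation}

Let $f(\theta)=\Im Z(e^{i\theta})$ be the height of $\partial\Omega$. The series
for $Z$ converges on a circle of radius less than $1$, so $c_{-n}$ decays
exponentially as $n\to+\infty$. Thus, for some $\nu>0$,
\begin{equation}\label{coeff}
\widehat f(n)=\frac\pi2(c_n+c_{-n})=\frac\pi2c_n+O(e^{-\nu n}).
\end{equation}

The segment $[-a,a]$ corresponds to an arc $|\theta|\leq\alpha$, where
$0<\alpha<\pi$. We claim that $f\in\mathcal F_\alpha$. It is even, vanishes on
this arc, and is analytic on the complementary arc because $W'\neq0$ on
$\Gamma$. Near $a$ the function $W$ is holomorphic and real on the real axis,
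with $W'(a)=0$ and $W''(a)=U'(a)<0$. So there is a local coordinate $v$, with
$z=a+\sum_{k\geq1}d_kv^k$, all $d_k$ real and $d_1>0$, in which
$W=W(a)-\kappa v^2/(2\pi)$. The point of $\Gamma$ with $\theta=\alpha+\tau$ has
$v=i\sqrt\tau$. Therefore
\[
f(\alpha+\tau)=\tau^{1/2}(d_1-d_3\tau+d_5\tau^2-\cdots),
\]
which proves the claim.

Now take the two pairs. By Lemma \ref{cont}, formula \eqref{area} and uniqueness
of Laurent expansions, they have the same $|c_n|$ for every $n\neq0$. By
\eqref{coeff} and Lemma \ref{signs}, they have the same $\alpha$ and the same
$f$.

It remains to see that $f$ determines the flow in $D=\{\psi<0\}$. This is a
Jordan domain on the Riemann sphere. Continue $W$ across $\Gamma$ into $D$,
taking the branch equal to $\kappa\theta/(2\pi)$, $\alpha<\theta<2\pi-\alpha$,
on $\Gamma$. Compose $\psi$ with a Riemann map from the lower half-plane onto
$D$ which fixes $\infty$. The result is a negative harmonic function vanishing
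continuously on the real axis, and hence is a positive multiple of the imaginary
part. It follows that $W$ itself maps $D$ conformally onto the lower half-plane,
and extends to a homeomorphism of the closures.

Let $z_j(W)$ be the inverse map for the pair $\zeta_j$. On the real axis,
$\Im z_j(\kappa\theta/(2\pi))$ equals $f(\theta)$ for
$\alpha\leq\theta\leq2\pi-\alpha$, and is zero otherwise. Also
\[
\lambda\Im z_j(W)+\Im W=\GG\zeta_j(z_j(W))
\]
is bounded. So $\Im(z_0-z_1)$ is a bounded harmonic function with zero boundary
values, and $z_0-z_1$ is a real constant. The constant is zero, since both
points $z_j(\kappa/2)$ lie on the $x_2$-axis. Thus $D_0=D_1$, and
$\psi_0=\psi_1$ on this set. Lemma \ref{inside} completes the proof.
\hfill\qedsymbol

\section{Compactness, Genericity and Theorem \ref{thm1}.}

For any $\xi\in\PP$ and $\lambda>0$, admissible or not, let $\MM(\xi,\lambda)$
be the set of Steiner-symmetric elements of $\Sigma(\xi,\lambda)$. Elements of
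$\WW(\xi)$ have $L^1$ and $L^p$ norms no larger than those of $\xi$, so Lemma
\ref{basic} applies to $\MM(\xi,\lambda)$.

For $\zeta$ as in Lemma \ref{basic}, the function $A$ is continuous, and
decreases strictly until it reaches zero. Its inverse is the restriction of
$\psi^\Delta$ to $[0,A(0)]$, and $A\circ\psi$ is a measure-preserving map from
$\Omega$ to $[0,A(0)]$. For $\eta\in L^p(0,m)$, extended by zero, define
\[
T\eta=\eta\circ A\circ\psi\ \mbox{ in }\Omega,\qquad
T\eta=0\ \mbox{ in }\Pi\setminus\Omega .
\]
Then $T$ is a linear contraction into $L^p(\Pi)$, and
\begin{equation}\label{pairing}
\int_\Pi\psi\,T\eta=\int_0^m\eta\,\psi^\Delta .
\end{equation}
If $\eta\in\PP$ then $T\eta\in\WW(\eta)$. If also $A(0)\geq m$, then
$T\eta\in\RR(\eta)$. The following is the usual first variation condition, as in
\cite{B88}, in the form that we need.

\begin{lemma}\label{first}
If $\zeta\in\MM(\xi,\lambda)$, then $\zeta=T\xi$.
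\end{lemma}

\begin{proof}
The Hardy--Littlewood inequality
$\int\zeta'\max\{\psi,0\}\leq\int\xi\psi^\Delta$ holds for
$\zeta'\in\RR(\xi)$, and passes to $\WW(\xi)$ because $\max\{\psi,0\}\in L^2$.
With \eqref{pairing} it gives $\int\psi(T\xi-\zeta)\geq0$. By maximality,
\[
0\geq(E-\lambda I)(T\xi)-(E-\lambda I)(\zeta)
=\int_\Pi\psi(T\xi-\zeta)+E(T\xi-\zeta),
\]
so $E(T\xi-\zeta)=0$.
\end{proof}

\begin{lemma}\label{compact} {\bf (Compactness.)}
Let $\xi_k\to\xi$ in $\PP$, $\lambda_k\to\lambda>0$ and
$\zeta_k\in\MM(\xi_k,\lambda_k)$. Then, along a subsequence, $\zeta_k$ converges
in $L^p$ and in $\|\cdot\|_X$ to some $\zeta\in\MM(\xi,\lambda)$, while
$A_k\to A$ and $\psi_k^\Delta\to\psi^\Delta$ uniformly.
\end{lemma}

\begin{proof}
By Lemmas \ref{basic} and \ref{first}, the sets $\Omega_k$ and the supports of
the $\zeta_k$ lie in a fixed rectangle $Q$. A subsequence converges weakly in
$L^p$ to a Steiner-symmetric $\zeta$, for which also $\Omega\subset Q$. Then
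$\psi_k\to\psi$ uniformly on $Q$, so $\psi_k^\Delta\to\psi^\Delta$ uniformly.
The level sets of $\psi$ are null, so $A_k\to A$ pointwise, and hence uniformly
by monotonicity and the continuity of $A$.

By dominated convergence, $T_k\eta\to T\eta$ in $L^p$ for every
$\eta\in C_c(0,m)$. Since the $T_k$ are contractions, it follows that
$\zeta_k=T_k\xi_k\to T\xi$ in $L^p$, and so in $\|\cdot\|_X$. Thus
$\zeta=T\xi\in\WW(\xi)$ and $S(\xi_k,\lambda_k)\to(E-\lambda I)(\zeta)$.

To see that $\zeta$ is a maximizer, we may assume $\xi\neq0$. Let
$\zeta'\in\RR(\xi)$ have finite impulse. By Ryff's theorem \cite{Ryff},
$\zeta'=\xi\circ\sigma$ on $\{\zeta'>0\}$, for some measure-preserving map
$\sigma$ of this set to $\{\xi>0\}$. Put $V=\{\zeta'>0\}\cap B_R(0)$. The
functions $(\xi_k\circ\sigma)1_V$ belong to $\WW(\xi_k)$ and converge in $L^p$
to $\zeta'1_V$. Hence $(E-\lambda I)(\zeta)\geq(E-\lambda I)(\zeta'1_V)$. Now
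let $R\to\infty$ and use (C).
\end{proof}

We now define the exceptional profiles. Enumerate
$\Lambda=\{\mu_1,\mu_2,\ldots\}$, enlarging it if necessary. Fix smooth non-zero
profiles $\eta_1,\eta_2,\ldots\in\PP_c$ whose linear span is dense in
$L^1(0,m)$; mollified step functions will do. For $n\geq1$, consider the
configurations
\begin{equation}\label{config}
\lambda\in[1/n,n],\qquad \zeta_0,\zeta_1\in\MM(\xi,\lambda).
\end{equation}
Let $\mathcal N_n$ be the set of $\xi\in\PP$ having such a configuration with
\[
A_0(0),\,A_1(0)\geq m,\qquad \psi_0^\Delta=\psi_1^\Delta\mbox{ on }[0,m],\qquad
\|\zeta_0-\zeta_1\|_p\geq1/n .
\]
Let $\mathcal D_{j,n}$ be the set of $\xi\in\PP$ having such a configuration
with
\[
\int_0^m\eta_j(\psi_1^\Delta-\psi_0^\Delta)\geq1/n,
\]
and with either $I(\zeta_0)=I(\zeta_1)$ or
$\lambda\in\{\mu_1,\ldots,\mu_n\}$. All these sets are closed, by Lemma
\ref{compact}.

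\begin{lemma}\label{thin1} {\bf (Equal distributions excluded.)}
The set $\mathcal N_n$ is disjoint from $\PP_c$, and hence is nowhere dense.
\end{lemma}

\begin{proof}
Suppose that $\xi\in\mathcal N_n$ vanishes on $(m',m)$, where $0<m'<m$. Since
$A_j(0)\geq m$, both $\zeta_j$ are non-zero and have circulation $\int\xi$, and
\[
\gamma:=\psi_0^\Delta(m')>\psi_0^\Delta(m)\geq0 .
\]
Inverting the identity $\psi_0^\Delta=\psi_1^\Delta$, we get $A_0(t)=A_1(t)$ for
all $t>\psi_0^\Delta(m)$. Put $\varphi(t)=\xi(A_0(t))$ for $t>\gamma$, where
$\xi(0)$ means $\xi(0+)$, and put $\varphi(t)=0$ for $t\leq\gamma$. By Lemma
\ref{first}, $\zeta_0$ and $\zeta_1$ are detached pairs with data
$(\lambda,\gamma,\varphi)$. Theorem \ref{thm2} gives $\zeta_0=\zeta_1$, a
contradiction.
\end{proof}

The next lemma deals with all speeds simultaneously. Its last step uses Minty's
device of parametrizing a monotone relation by the sum of its coordinates.

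\begin{lemma}\label{thin2} {\bf (Unequal distributions excluded.)}
For each $\xi\in\PP$, the set of $s\in[0,1]$ such that
$\xi+s\eta_j\in\mathcal D_{j,n}$ has measure zero. Hence $\mathcal D_{j,n}$ is
nowhere dense.
\end{lemma}

\begin{proof}
Write $\eta=\eta_j$ and $\ell(\zeta)=\int_0^m\eta\psi^\Delta$. By Lemmas
\ref{basic} and \ref{first}, there is a common bound $K>0$ for $I(\zeta)$ and
$I(T\eta)$, valid for $\zeta\in\MM(\xi+s\eta,\lambda)$, $s\in[0,1]$ and
$\lambda\in[1/n,n]$.

Let $(s,\lambda,\zeta)$ and $(s',\lambda',\zeta')$ be two such triples, and let
$T$ be the operator belonging to the first. Then
$\zeta+(s'-s)T\eta=T(\xi+s'\eta)$ is a competitor for the second problem.
Expanding $E$, and using \eqref{pairing} and $E(T\eta)\geq0$, we obtain
\begin{align*}
S(\xi+s'\eta,\lambda')\geq{}& S(\xi+s\eta,\lambda)+(s'-s)\ell(\zeta)
-(\lambda'-\lambda)I(\zeta)\\
&-K|\lambda'-\lambda||s'-s| .
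\end{align*}
Adding the inequality with the two triples interchanged gives
\begin{equation}\label{mono}
(s'-s)(\ell(\zeta)-\ell(\zeta'))\leq(\lambda'-\lambda)(I(\zeta)-I(\zeta'))
+2K|\lambda'-\lambda||s'-s| .
\end{equation}

For each $s$ with $\xi+s\eta\in\mathcal D_{j,n}$, choose a configuration
$\lambda(s),\zeta_0(s),\zeta_1(s)$ as in the definition. Put $d=1/(4n)$. We can
divide these values of $s$ into countably many classes, in each of which

\noindent(a) $\ell(\zeta_0(s))\leq r-d$ and $\ell(\zeta_1(s))\geq r+d$, for one
fixed rational $r$;

\noindent(b) $\lambda(s)$ lies in a fixed interval of length $d/(2K)$;

\noindent(c) either $\lambda(s)$ is constant, or $I(\zeta_0(s))=I(\zeta_1(s))$
throughout.

\noindent
Let $s<s'$ belong to one class. Applying \eqref{mono} with $\zeta=\zeta_1(s)$
and $\zeta'=\zeta_0(s')$, we find
\[
d(s'-s)\leq\big(\lambda(s')-\lambda(s)\big)
\big(I(\zeta_1(s))-I(\zeta_0(s'))\big).
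\]
If $\lambda$ is constant, the class thus has at most one point. In the other
case of (c), put $v(s)=\lambda(s)-I(\zeta_0(s))$. The inequality
$4xy\leq(x+y)^2$ gives
\[
4d\,|s'-s|\leq|v(s')-v(s)|^2 .
\]
The values of $v$ lie in a bounded interval. Cutting it into $N$ equal parts, we
cover the class by $N$ intervals of length $O(N^{-2})$. So each class has
measure zero.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
The profiles vanishing on $(m-m/n,m)$ form a closed nowhere dense set, and
$\PP_c$ is the union of these sets. By Lemmas \ref{thin1} and \ref{thin2} and
Baire's theorem,
\[
\PP_0=\PP\setminus\Big(\PP_c\cup\bigcup_n\mathcal N_n\cup
\bigcup_{j,n}\mathcal D_{j,n}\Big)
\]
is a dense $G_\delta$ set.

Let $\xi\in\PP_0$, let $\lambda$ be admissible and let
$\zeta_0,\zeta_1\in\Sigma(\xi,\lambda)$. Suppose that $I(\zeta_0)=I(\zeta_1)$ or
that $\lambda\in\Lambda$. By (B) we may translate both functions into
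$\MM(\xi,\lambda)$. Their supports have area $m$, since they belong to
$\RR(\xi)$ and $\xi\notin\PP_c$. Hence $A_0(0),A_1(0)\geq m$ by Lemma
\ref{first}. As $\xi$ belongs to no $\mathcal D_{j,n}$, the function
$\psi_1^\Delta-\psi_0^\Delta$ is orthogonal to every $\eta_j$, and so vanishes
on $[0,m]$. As $\xi$ belongs to no $\mathcal N_n$, we conclude that
$\zeta_0=\zeta_1$. This proves (i) and the assertion about $\Lambda$.

For (ii), let $\lambda<\lambda'$, $\zeta\in\Sigma(\xi,\lambda)$ and
$\zeta'\in\Sigma(\xi,\lambda')$. Using each as a competitor for the other gives
$I(\zeta')\leq I(\zeta)$. So the intervals spanned by the sets
$I(\Sigma(\xi,\lambda))$ have disjoint interiors, and only countably many of
them contain more than one point. Now (ii) follows from (i).

Suppose that (iii) fails. Then there are $\epsilon>0$, $B>m$, times $t_k$ and
$L^p$-regular solutions $\omega_k$, with $\omega_k(0)\geq0$,
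$|\{\omega_k(0)>0\}|<B$ and $\|\omega_k(0)-\zeta\|_Y\to0$, such that
$v_k=\omega_k(t_k)$ satisfies
\begin{equation}\label{far}
\inf_{c\in\bbR}\|v_k-\zeta(\cdot-ce_1)\|_X\geq\epsilon .
\end{equation}
By (A), $\mathrm{dist}_2(v_k,\Sigma(\xi,\lambda))\to0$. By (B) and Lemma
\ref{compact}, after translating the $v_k$ and taking a subsequence, we have
$v_k\to\zeta'$ in $L^2$ for some $\zeta'\in\MM(\xi,\lambda)$. By (E), $v_k\geq0$
and $|\{v_k>0\}|<B$. Also $I(v_k)=I(\omega_k(0))\to I(\zeta)$. Thus (D) applies,
and
\[
E(\zeta')=\lim E(v_k)=\lim E(\omega_k(0))=E(\zeta).
\]
Both $\zeta$ and $\zeta'$ maximize $E-\lambda I$, so $I(\zeta')=I(\zeta)$. By
(i), $\zeta'$ is a translate of $\zeta$. Finally, $(\zeta'-v_k)_+$ tends to zero
in $L^2$ and vanishes outside the bounded support of $\zeta'$. Therefore
\[
I(|v_k-\zeta'|)=I(v_k)-I(\zeta')+2I((\zeta'-v_k)_+)\to0 ,
\]
and $\|v_k-\zeta'\|_X\to0$, contrary to \eqref{far}.
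\hfill\qedsymbol

\section{Further Remarks.}

The same lemmas give a statement in terms of measure instead of category. Every
vorticity considered in \cite{BLL} has its profile in $\PP_c$ as soon as $m$
exceeds the area of its support, so the starting point below is arbitrary.

\begin{theorem}\label{thm3}
Let $\xi\in\PP_c$. There are numbers $\overline\epsilon_j>0$ with the following
property. If $0<\epsilon_j\leq\overline\epsilon_j$, and $s_1,s_2,\ldots$ are
independent with $s_j$ uniformly distributed on $[0,\epsilon_j]$, then
\[
\xi_s=\xi+\sum_{j\geq1}s_j\eta_j
\]
converges in $L^p$ and belongs to $\PP_0$ almost surely.

Suppose in addition that $\lambda\in\Lambda$ is admissible for $\xi$, and that
$|\Omega|>m$ for every element of $\Sigma(\xi,\lambda)$. Then the
$\overline\epsilon_j$ can be chosen so that, almost surely, $\lambda$ is
admissible for $\xi_s$ and $\Sigma(\xi_s,\lambda)$ consists of the translates of
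one orbitally stable vortex pair.
\end{theorem}

\begin{proof}
Under the additional hypothesis, Lemma \ref{compact} provides $d_0\in(0,1]$ such
that every element of $\MM(\xi',\lambda)$ has $A(0)>m$ whenever
$\|\xi'-\xi\|_p<d_0$. Then $\MM(\xi',\lambda)\subset\RR(\xi')$ by Lemma
\ref{first}. Steiner symmetrization preserves $\WW(\xi')$ and $I$, and by
Riesz's inequality does not decrease $E$. It therefore maps
$\Sigma(\xi',\lambda)$ into $\MM(\xi',\lambda)$. So
$\Sigma(\xi',\lambda)\subset\RR(\xi')$, and $\lambda$ is admissible for every
such $\xi'\neq0$, by (B). Without the additional hypothesis, put $d_0=1$.

We choose $\overline\epsilon_n\in(0,1]$ and $d_n$ inductively. Require that
\[
\overline\epsilon_n\|\eta_n\|_p\leq2^{-n-1}\min\{d_0,\ldots,d_{n-1}\}.
\]
The set
$\mathcal K_n=\{\xi+\sum_{j\leq n}s_j\eta_j\mid0\leq s_j\leq\overline\epsilon_j\}$
is a compact subset of $\PP_c$. By Lemma \ref{thin1} its distance from
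$\mathcal N_n$ is at least some $d_n>0$.

With these choices, every $\xi_s$ is within $d_0/2$ of $\xi$ and within $d_n/2$
of $\mathcal K_n$. Hence it belongs to no $\mathcal N_n$. Lemma \ref{thin2},
applied with all coordinates but $s_j$ fixed, and Fubini's theorem show that
$\xi_s\notin\mathcal D_{j,n}$ almost surely. Lastly $\xi_s\notin\PP_c$ when all
$s_j$ are positive, because the $\eta_j$ span a dense subspace. Thus
$\xi_s\in\PP_0$ almost surely, and the remaining assertion follows from Theorem
\ref{thm1}.
\end{proof}

By decreasing the $\epsilon_j$, the perturbation $\xi_s-\xi$ can be made as
small as we wish in $C^\infty[0,m]$. The second part of Theorem \ref{thm3}
applies to any profile and admissible speed for which no maximizer fills the
whole of its region $\Omega$. Indeed, by compactness we can then choose $m$
strictly between the area of the support and the least value of $|\Omega|$, and
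we can put the given speed in $\Lambda$.

The statement one would most like to have is that Theorem \ref{thm1}(iii) holds
for every profile, or even that the maximizer is always unique up to translation
at an admissible speed. We have neither proved nor disproved this, and our
argument does not decide whether a given profile belongs to $\PP_0$. Theorem
\ref{thm2} shows what is missing. For vortices that do not fill $\Omega$, it
would be enough to prove that the stream functions of any two maximizers have
equimeasurable positive parts. We have also kept the perturbations of
\cite{BLL}, which are non-negative in the half-plane; for Lamb's dipole that
restriction has been removed in \cite{ACJQ}.

\end{document}
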